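\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\bbr{{\mathbb R}}
\def\cL{{\cal L}}
\def\e{\varepsilon}
\def\fdem{\hfill$\Box$\medskip}
\def\pf{\noindent{\sl Proof.} }

\title{Ruin Probabilities with Investments: a Uniform Formula
from the Cram\'er--Lundberg Range to the Power Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An insurance company, whose business is a L\'evy process with jumps of both signs
and light-tailed claims, invests its reserve in an asset with a geometric L\'evy
price. We give an explicit formula for the ruin probability whose relative error
vanishes, uniformly in the initial capital, when the volatility $\e$ is small on
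the time scale of the claims. For a jump-diffusion business independent of the
price the error is $O(\e)$ on the whole half-line. The result covers small invested
fractions and, for a geometric Brownian motion with any positive growth rate, large
portfolios. It joins the exponential law of Cram\'er and Lundberg to the power law
$Ku^{-\beta}$ and gives the exact asymptotics of the Kesten--Goldie constant $K$.
For a portfolio of size $n$ this constant is exponentially small in $\sqrt n$, and
the power law sets in only at a capital of order $n$.
\end{abstract}

\section{Introduction}

For light-tailed claims collective risk theory has two asymptotic laws. If the
reserve is held in cash, the ruin probability $\Psi(u)$ behaves as
$C_0e^{-\gamma_0u}$ for a large initial capital $u$. If a fixed part of the reserve
is placed in a risky asset, then either ruin is certain or $\Psi(u)$ behaves as
$Ku^{-\beta}$, where $\beta$ depends on the investment alone. The second law does not
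turn into the first as the invested part vanishes, and all it has to say about the
insurance business is hidden in $K$. One would like to know how large $K$ is, from
which capital the power law applies, and what $\Psi$ looks like below that capital.

Implicit renewal theory gives the power law in great generality,
\cite{Go,Pa,BKM,KP,Pr2}, and represents $K$ through expectations that can rarely be
evaluated, \cite{Go,CV}. The analytic method starts from the integro-differential
equation (IDE) for $\Psi$. It was used for exponential claims in \cite{FKP}, for
exponential jumps of both signs by Kabanov and Pukhlyakov \cite{KPu}, and for Erlang
jumps in \cite{Yu}. It determines the behavior at infinity up to an unknown factor.
For jumps of one sign this factor can be expressed through the solution of a Volterra
equation, \cite{Pr1}; see also \cite{AK}. Its computation was pointed out as an open
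question in \cite[Remark 3.2]{ACT}.

The closest work is that of Promyslov, Romanov and Yurieva \cite{PRY}, on exponential
claims and a geometric Brownian price. They express $\Psi$ through a solution of a
Heun equation and identify $K$ with a connection coefficient, which for integer
$\beta$ reduces to an integral of that solution. They also derive a threshold for the
power law from the first correction term and study the best invested fraction
numerically.

Here we answer the three questions for general L\'evy models with light-tailed claims,
in the regime where the investment return fluctuates little between claims.
Theorem \ref{main} says that the investment multiplies the classical law of the maximal
loss by an explicit weight. No relation between the capital and the small parameter is
required, and the result is uniform up to the boundary $\beta=0$ of certain ruin. The
jump laws need not have densities, and the business and the price may be dependent.
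Corollaries \ref{const}--\ref{frac} give the constant, the threshold and the order of
the best fraction. The formula for $K$ is asymptotic in the small parameter; we do not
claim a closed form at fixed parameters.

Several ideas are borrowed. Local Lundberg coefficients were used for level-dependent
premiums, to obtain bounds and logarithmic asymptotics, in \cite{Dj,AN}; for related
results on Markov chains see \cite{DKW}. Our approximate solution is of WKB type, a
device applied to ruin with deterministic interest in \cite{KnP}. A logarithmic change
of scale was used for perpetuities in \cite{Ko}. The main work here is to make the
error in the IDE integrable over the whole half-line, with a small integral, and to
match the approximate solution with the classical ruin probability near zero. No
smoothness of $\Psi$ is needed.

\section{The model}

Let $(P,V)$ be a two-dimensional L\'evy process with mean $(m,\lambda)$, Gaussian
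covariance matrix $(\Sigma_{ij})$ and L\'evy measure $\Pi(dx,dy)$. The process $P$
describes the business. The price is $S=e^{\e V}$, where $\e>0$, and the reserve solves
$$
X_t=u+\int_0^tX_{s-}S_{s-}^{-1}\,dS_s+P_t .
$$
Put $\Psi(u):=\P(X_t\le0\hbox{ for some }t)$ and
$$
\Lambda(s,p):=\ln\E e^{-sP_1-pV_1},\qquad \psi(s):=\Lambda(s,0),\qquad
H(q):=\Lambda(0,\e q).
$$
For $w\in[0,1]$ let $\mu(w):=wm+(1-w)\lambda$ and
$$
F(k,w):=\Lambda(kw,k(1-w))/k,\qquad F(0,w):=-\mu(w).
$$
By convexity $F$ increases in $k$.

We fix the law of $P$, with $m\ne0$, a number $B$, and a bounded rectangle $Q$ with
sides parallel to the axes. If $m>0$, then $Q=[0,s_*[\times[0,p_*[$. If $m<0$, then $Q$
is open and contains the origin. Put $\ell:=|x|+|y|$ and
$\omega:=\sup_{(s,p)\in Q}e^{-sx-py}$. We call $V$ {\it admissible} if:

\smallskip
(A1) $\lambda>0$, $\E V_1^2\le B$, and ${\rm Var}\,(wP_1+(1-w)V_1)\ge1/B$ for $w\in[0,1]$;

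(A2) $\int(\ell^2+\ell^5)\,\omega\,d\Pi\le B$;

(A3) for each $w\in[0,1]$ the function $F(\cdot,w)$ has a zero $k=k(w)$ such that
$(kw,k(1-w))\in Q$.
\smallskip

Condition (A3) is Cram\'er's condition for the mixtures $wP+(1-w)V$. It holds if
$\Lambda>0$ on those sides of $Q$ which do not lie on the axes. For $m>0$ the upward
jumps need no exponential moments.

\medskip
\noindent{\sl Example 1: large portfolio.} Let $S_t=e^{\kappa t+\sigma W_t}$ be
independent of $P$, with $\kappa:=a-\sigma^2/2>0$. Let the business consist of $n$
independent copies of $P$, so that it has the law of $(P_{nt})$. After a time change we
are in the above setting with
$$
\e=\sigma/\sqrt n,\qquad V_t=W_t+\lambda t,\qquad\lambda=\kappa/(\sigma\sqrt n).
$$
Suppose that $m>0$, $\E(P_1^+)^5<\infty$ and $\lambda_0^2/2<\psi(s)<\infty$ for some
$s,\lambda_0>0$. Then all $\lambda\in]0,\lambda_0]$ are admissible with the same $Q$ and $B$.

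\medskip
\noindent{\sl Example 2: small fraction.} Let a fraction $\pi$ of the reserve earn the
return $R$, the rest being cash. Here $R$ is a L\'evy process which is independent of $P$
and is not increasing, with $\Delta R>-1$, $\E R_1>0$ and $\E|R_1|^5<\infty$. Take $\e=\pi$
and $V=\pi^{-1}\ln{\cal E}(\pi R)$. The jumps of $V$ are
$\pi^{-1}\ln(1+\pi\Delta R)=\Delta R+O(\pi(\Delta R)^2)$, so $F$ differs by $O(\pi)$ from the
function $F$ of the pair $(P,R)$. Suppose that $m>0$, $\E(P_1^+)^5<\infty$ and $\psi$ takes
arbitrarily large finite values on $\bbr_+$. Then $R$, and $V$ for all small $\pi$, are
admissible with the same $Q$ and $B$.

\medskip
\noindent{\bf Notations.} The letter $C$ and the symbols $O$, $\asymp$ refer to constants
depending only on $Q$, $B$ and the law of $P$. We always assume that $\e$ is below such a
constant. Subscripts of $\Lambda$ and $F$ denote partial derivatives. For $u\ge0$ put
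$w:=1/(1+\e u)$ and
$$
\gamma(u):=wk(w),\qquad D(w):=F_k(k(w),w),\qquad d(u):=D(w)/w^2 .
$$
Thus $\gamma(u)$ is the zero of $s\mapsto\Lambda(s,\e us)/s$, that is, the Lundberg
coefficient of $P+u\ln S$, and $d(u)$ is the slope at this zero. The numbers
$\gamma_0:=k(1)$ and $\beta:=k(0)/\e>0$ are the nonzero roots of $\psi$ and $H$. Define
\begin{equation}\label{phi}
\varphi(u):=\sqrt{\frac{d(0)}{d(u)}}\,
\exp\left\{-\int_0^u\Big(\gamma(v)-\frac{\e\Lambda_{sp}(\gamma(v),\e v\gamma(v))}{2d(v)}\Big)dv\right\}
\end{equation}
and $\rho(u):=e^{\gamma_0u}\varphi(u)$. If $P$ and $V$ are independent, then $\Lambda_{sp}=0$.

For $m>0$ let $M:=\sup_t(-P_t)$ and $\Psi_0(u):=\P(M\ge u)$, $u\in\bbr$. Lundberg's
inequality gives $\Psi_0(u)\le e^{-\gamma_0u}$. If $P$ is non-lattice, that is, does not
live on a discrete subgroup of $\bbr$, then by the Cram\'er--Lundberg theorem for L\'evy
processes, \cite{BD},
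\begin{equation}\label{CL}
e^{\gamma_0u}\Psi_0(u)\to C_0\in\,]0,1],\qquad u\to\infty .
\end{equation}
The approximation we propose is
\begin{equation}\label{hat}
\widehat\Psi(u):=\frac{\E\rho(M)I_{\{M\ge u\}}}{\E\rho(M)}\quad(m>0),\qquad
\widehat\Psi(u):=\frac{\int_u^\infty\varphi(v)dv}{\int_0^\infty\varphi(v)dv}\quad(m<0).
\end{equation}

\begin{theo}\label{main}
The following statements hold uniformly over admissible $V$.

$(i)$ Let $m>0$ and let $P$ be non-lattice. Then $\Psi(u)/\widehat\Psi(u)\to1$ as $\e\to0$
and $u\to\infty$ in an arbitrary way. If $M$ has no atoms in $]0,\infty[$, the convergence as
$\e\to0$ is uniform in $u\ge u_0$, for every $u_0>0$.

$(ii)$ Let $m>0$, let $V$ be independent of $P$, and let $P_t$ be the sum of
$ct+\sigma_PW^P_t$ and a compound Poisson process, where $W^P$ is a Wiener process and
$(c,\sigma_P)\ne(0,0)$. Then
\begin{equation}\label{rate}
\sup_{u>0}\big|\Psi(u)/\widehat\Psi(u)-1\big|\le C\e .
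\end{equation}

$(iii)$ If $m<0$, then (\ref{rate}) holds without further assumptions.
\end{theo}

\noindent{\sl Remark.} In the model of \cite{KPu} the downward and upward jumps are
exponential, with intensities $\alpha_1,\alpha_2$ and means $\mu_1,\mu_2$. There $\gamma(u)$
is the root in $]-1/\mu_2,1/\mu_1[$ of the cubic equation
$$
\frac{\alpha_1\mu_1}{1-\mu_1\gamma}-\frac{\alpha_2\mu_2}{1+\mu_2\gamma}
+\frac12\sigma^2u^2\gamma=c+\kappa u,
$$
and $d(u)$ is the derivative of the left-hand side in $\gamma$. Setting formally
$\sigma=\alpha_2=0$ we get $\varphi(u)=(1+au/c)^{\alpha_1/a-1}e^{-u/\mu_1}$, and for $m>0$
formula (\ref{hat}) becomes the exact formula of Segerdahl \cite{Se}. It is also exact
when $\Pi=0$, since $\varphi$ is then the scale density of $X$.

\section{An approximate solution of the IDE}

The generator of $X$ is
\begin{align*}
\cL f(u)={}&\big(m+\e u\lambda+\tfrac12\e^2u\Sigma_{22}\big)f'(u)
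+\tfrac12\big(\Sigma_{11}+2\e u\Sigma_{12}+\e^2u^2\Sigma_{22}\big)f''(u)\\
&+\int\big[f(ue^{\e y}+x)-f(u)-(x+\e uy)f'(u)\big]d\Pi .
\end{align*}
We use the scale $z=T(u)$, where $T(u):=\e^{-1}\ln(1+\e u)$ for $u\ge0$ and $T(u):=u$ for
$u<0$. For $u\ge0$ we have $T'(u)=w=e^{-\e z}$. For a function $f$ of $z$ we write $\cL f$
for $\cL(f\circ T)$. Put
\begin{align*}
\Delta&:=T(ue^{\e y}+x)-z,\qquad \Delta_0:=wx+(1-w)y,\\
\Delta_1&:=\tfrac12\big(w(1-w)y^2-2w(1-w)xy-w^2x^2\big),\\
\Sigma(w)&:=w^2\Sigma_{11}+2w(1-w)\Sigma_{12}+(1-w)^2\Sigma_{22},\\
\nu(w)&:=\tfrac12\big(w(1-w)\Sigma_{22}-2w(1-w)\Sigma_{12}-w^2\Sigma_{11}\big).
\end{align*}
Since $T''=-\e w^2$ and $\e uw=1-w$, for $z>0$
\begin{equation}\label{gen}
\cL f=(\mu+\e\nu)f'+\tfrac12\Sigma f''+\int\big[f(z+\Delta)-f(z)-\Delta_0f'(z)\big]d\Pi .
\end{equation}
A dot denotes the operator $-w\,d/dw$, that is, differentiation in $\e z$. Let
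$$
j(w):=\frac{\dot D(w)-w\Lambda_{sp}}{2D(w)} ,
$$
where derivatives of $\Lambda$ are taken at the point $k(w)(w,1-w)$.

\begin{lemm}\label{reg}
We have $D\asymp1$, $|k|\asymp|\mu|$, and $|\dot k|+|\ddot k|+|j|+|w\,dj/dw|\le Cw$.
The functions $k$ and $D$ have two derivatives in $w$ bounded by $C$.
\end{lemm}
\pf By the L\'evy--Khintchine formula
\begin{equation}\label{F}
F(k,w)=-\mu+\tfrac12k\Sigma+\int\Big(\Delta_0-\int_0^{\Delta_0}e^{-kr}dr\Big)d\Pi .
\end{equation}
The integrand equals $k\Delta_0^2\int_0^1(1-\alpha)e^{-\alpha k\Delta_0}d\alpha$. If
$k(w,1-w)\in Q$, then $k$ is bounded and $e^{-\alpha k\Delta_0}\le\omega$. By (A2), $F$ has
continuous derivatives up to order three on this set, bounded by $C$. Take $L$ with
$L^3=2B^2$. By (A1) and (A2)
\begin{equation}\label{ell}
\Sigma(w)+\int_{\{\ell\le L\}}\Delta_0^2\,d\Pi\ge1/(2B).
\end{equation}
Hence $F_k=\Sigma/2+\int\!\int_0^{\Delta_0}re^{-kr}dr\,d\Pi\asymp1$. The claims follow from
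the equality $F(0,w)=-\mu$ and the implicit function theorem. \fdem

Put $\theta(z):=k(w)+\e j(w)$ for $z\ge0$, $\theta(z):=\gamma_0$ for $z<0$, and
$$
g(z):=\exp\Big\{-\int_0^z\theta(v)dv\Big\},\qquad h(z):=\int_z^\infty g(v)dv .
$$
The last integral is finite because $k(0)>0$. The substitution $dz=w\,du$ shows that
$\varphi(u)=wg(z)$, so $h(z)=\int_u^\infty\varphi(v)dv$ for $u\ge0$. Since $\theta$ is bounded,
$g\le Ch$. Note also that $\int_0^\infty\e|j|\,dz\le C$.

Let $\varkappa:=e^{-\e z/2}$ if $\ell\le z/2$, and $\varkappa:=1$ otherwise.

\begin{lemm}\label{jump}
Let $z>0$. Then $|\Delta|\le\ell$, $|\Delta-\Delta_0|\le\e\varkappa\ell^2$, and
$g(z+r)\le C\omega g(z)$ for all $r$ between $0$ and $\Delta$. If $\ell\le z/2$, then
$\Delta=\Delta_0+\e\Delta_1+O(\e^2\varkappa\ell^3)$.
\end{lemm}
\pf We perform the jump in two stages: $u_t:=ue^{\e ty}$ for $t\in[0,1]$ and
$u_t:=ue^{\e y}+(t-1)x$ for $t\in[1,2]$. Let $z_t:=T(u_t)$ and $w_t:=\exp(-\e z_t^+)$. The
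velocity of $z_t$ is $(1-w_t)y$ in the first stage and $w_tx$ in the second. Hence
$|z_t-z|\le\ell$ and $|w_t-w|\le\e\varkappa\ell$, which gives the first two bounds.

The form $k(w_t)dz_t$ equals $p_ty\,dt$ in the first stage and $s_tx\,dt$ in the second, where
$(s_t,p_t)=k(w_t)(w_t,1-w_t)\in Q$. As $Q$ is a rectangle containing the origin,
$-\int_0^tk(w_v)dz_v\le\ln\omega$ for all $t\le2$. The term $\e j$ contributes a bounded factor to
$g$, and the path $z_t$ visits every point between $z$ and $z+\Delta$. This gives the bound for $g$.

If $\ell\le z/2$, then $w_t=w-\e w(z_t-z)+O(\e^2\varkappa\ell^2)$. Up to $O(\e\ell^2)$, the difference
$z_t-z$ equals $t(1-w)y$ in the first stage and $(1-w)y+(t-1)wx$ in the second. Integrating the
velocity and using $w\le\varkappa$ we get the expansion. \fdem

\begin{prop}\label{resid}
For $z>0$ we have $|\cL h|\le Cg\delta_0$, where
$$
\delta_0(z):=\frac{\e^2}{(1+\e|z|)^2}+\frac{\e}{(1+|z|)^2},\qquad\int_\bbr\delta_0\,dz=4\e .
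$$
\end{prop}
\pf By (\ref{gen})
\begin{equation}\label{Lh}
\cL h/g=-\mu-\e\nu+\tfrac12\Sigma(k+\e j)+\int(\Delta_0-J)\,d\Pi ,
\end{equation}
where
$$
J:=\Delta\int_0^1e^{-G}d\alpha,\qquad G=G(\alpha):=\int_0^{\alpha\Delta}\theta(z+r)dr .
$$
Put $G_0:=\alpha k\Delta_0$,
$G_1:=\alpha k\Delta_1+\frac12\dot k\alpha^2\Delta_0^2+j\alpha\Delta_0$, and
$$
J_0:=\Delta_0\int_0^1e^{-G_0}d\alpha,\qquad
J_1:=\int_0^1(\Delta_1-\Delta_0G_1)e^{-G_0}d\alpha .
$$
Both $e^{-G}$ and $e^{-G_0}$ are at most $C\omega$. By Lemma \ref{reg},
$|\theta(z+r)-k|\le C\e\varkappa(1+\ell)$ for $|r|\le\ell$. So
$|G-G_0|\le C\e\varkappa\ell(1+\ell)$, and for every jump
\begin{equation}\label{crude}
|J-J_0|+\e|J_1|\le C\e\omega\ell^2(1+\ell).
\end{equation}
If $\ell\le z/2$, then $\theta(z+r)=k+\e(\dot kr+j)+O(\e^2\varkappa\ell(1+\ell))$, and Lemma
\ref{jump} gives $G=G_0+\e G_1+O(\e^2\varkappa\ell^2(1+\ell))$. Since
$|e^{-G}-e^{-G_0}(1-G+G_0)|\le C\omega(G-G_0)^2$, we obtain
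\begin{equation}\label{fine}
|J-J_0-\e J_1|\le C\e^2e^{-\e z/2}\omega\ell^2(1+\ell)^3 .
\end{equation}
We integrate (\ref{fine}) over $\{\ell\le z/2\}$, and (\ref{crude}) over $\{\ell>z/2\}$, where
$1\le4(1+\ell)^2/(1+z)^2$. By (A2), replacing $J$ by $J_0+\e J_1$ changes (\ref{Lh}) by $O(\delta_0)$.

It remains to see that after this replacement the right-hand side of (\ref{Lh}) vanishes. The terms
without $\e$ add up to $F(k(w),w)=0$. Next,
$$
J_1=\Delta_1e^{-k\Delta_0}-\frac{\dot k}2\int_0^{\Delta_0}r^2e^{-kr}dr-j\int_0^{\Delta_0}re^{-kr}dr .
$$
By (\ref{F}) the coefficient of $\e$ is therefore $jD-\frac12\dot kF_{kk}-\Gamma$, where
$$
\Gamma:=\nu+\int\Delta_1e^{-k\Delta_0}d\Pi
=\tfrac12\big(w(1-w)\Lambda_{pp}-2w(1-w)\Lambda_{sp}-w^2\Lambda_{ss}\big).
$$
From $F_w=\Lambda_s-\Lambda_p$ we get $F_{kw}=w\Lambda_{ss}+(1-2w)\Lambda_{sp}-(1-w)\Lambda_{pp}$, so
that $2\Gamma=-wF_{kw}-w\Lambda_{sp}$. As $\dot D=\dot kF_{kk}-wF_{kw}$, the coefficient equals
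$jD-\frac12(\dot D-w\Lambda_{sp})=0$. \fdem

\section{Sub- and supersolutions}

The next lemma shows that an error $g\delta$ in the equation can be absorbed at a relative cost of
order $\|\delta\|:=\int_\bbr\delta\,dz$.

\begin{lemm}\label{barrier}
There is a constant $c_1>0$ with the following property. Let $\delta\ge\delta_0$ be continuous, with
$\|\delta\|\le c_1$ and $\delta(z+r)\ge\delta(z)(1+|r|)^{-2}$ for all $z,r$. Put
$$
I(z):=\int_{-\infty}^z\delta(v)dv,\qquad U(z):=\int_z^\infty g(v)I(v)dv .
$$
Then $0\le U\le\|\delta\|h$, and $\cL U\le-c_1g\delta$ for $z>0$.
\end{lemm}
\pf The first claim is clear. By (\ref{gen})
$$
\cL U=I\,\cL h-\tfrac12\Sigma g\delta-\int\!\int_0^\Delta g(z+r)\big(I(z+r)-I(z)\big)dr\,d\Pi .
$$
The inner integral is nonnegative for either sign of $\Delta$. For $\ell\le L$ it is at least
$g(z)\delta(z)\Delta^2/C$, and $\Delta^2=\Delta_0^2+O(\e\ell^3)$. By (\ref{ell}) the last two terms
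together are at most $-g\delta/C$. By Proposition \ref{resid} the first is at most
$C\|\delta\|g\delta$. \fdem

The functions $f$ of $u$ to which we apply the following lemma are $C^2$ on $]0,\infty[$, have a
locally Lipschitz derivative on $\bbr$, and make the integral in $\cL f$ converge absolutely, locally
uniformly in $u\ge0$. For them the It\^o formula holds up to the time of ruin, by mollification.

\begin{lemm}\label{comp}
Let $f(+\infty)=0$. If $\cL f\le0$ on $]0,\infty[$ and $f\ge1$ on $]-\infty,0]$, then $\Psi\le f$.
If $\cL f\ge0$ on $]0,\infty[$ and $f\le1$ on $]-\infty,0]$, then $\Psi\ge f$.
\end{lemm}
\pf Let $\tau_l$ be the exit time of $X$ from $]0,l[$. Lemma \ref{barrier} with $\delta=\delta_0$
gives a function $U\ge0$ such that $\cL U$ is bounded above by a negative constant on $]0,l[$.
Hence $\E\tau_l<\infty$. In the first case $f(X_{t\wedge\tau_l})$ is a local supermartingale bounded
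from below, so
$$
f(u)\ge\E f(X_{\tau_l})\ge\P(X_{\tau_l}\le0)-\sup_{v\ge l}|f(v)| .
$$
Let $l\to\infty$. The second case is symmetric. \fdem

\noindent{\sl Proof of Theorem \ref{main}$(iii)$.} Take $\delta=\delta_0$. For a large constant $C_1$
we have $\cL(h+C_1U)\le0\le\cL(h-C_1U)$. Here $\gamma_0<0$, so $h(0)\le h\le h(0)+1/|\gamma_0|$ on
$]-\infty,0]$. By Lemma \ref{comp}
$$
(1-C\e)\frac{h(z)}{h(0)+1/|\gamma_0|}\le\Psi(u)\le(1+C\e)\frac{h(z)}{h(0)} .
$$
By Lemma \ref{reg}, $k<0$ for $z\le1/(C\e)$, so $g\ge1/C$ there. Thus $1/h(0)=O(\e)$. \fdem

\section{The boundary layer}

From now on $m>0$ and $P$ is non-lattice. The deficit at ruin now affects the leading term, and we
correct $h$ near zero by the function
$$
r(u):=\Psi_0(u)-C_0e^{-\gamma_0u}.
$$
We have $|r(u)|\le e^{-\gamma_0u}$ on $\bbr$, and by (\ref{CL})
$$
\eta(u):=\sup_{v\ge u}e^{\gamma_0v}|r(v)|\to0,\qquad u\to\infty .
$$
Let $\xi$ have a fixed smooth density supported in $]0,1[$. For $b\in]0,1]$ put
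$$
\Psi_\pm(u):=\E\Psi_0(u\mp b\xi),\qquad
r_\pm(u):=\E r(u\mp b\xi)=\Psi_\pm(u)-C_\pm e^{-\gamma_0u}.
$$
Then $C_\pm=C_0+O(b)$ and $\Psi_-\le\Psi_0\le\Psi_+\le1$.

Let $\cL_0$ be the generator of $P$; it annihilates $e^{-\gamma_0u}$. By the strong Markov property
$\Psi_0(v)\ge\E\Psi_0(v+P_\tau)$ for bounded stopping times $\tau$, with equality if
$\sup_{t<\tau}(-P_t)<v$. Averaging in $v$ and using Dynkin's formula we get
\begin{equation}\label{L0}
\cL_0r_+\le0\ \hbox{ on }\bbr,\qquad\cL_0r_+=0\ \hbox{ on }]b,\infty[,\qquad
\cL_0r_-=0\ \hbox{ on }]0,\infty[ .
\end{equation}

\begin{lemm}\label{expo}
For $P$ as in Theorem \ref{main}$(ii)$, the function $r$ is Lipschitz on $]0,\infty[$, and
$|r(u)|+|r'(u)|\le Ce^{-s_1u}$ there (a.e.) for some $s_1\in]\gamma_0,s_*[$.
\end{lemm}
\pf By the Wiener--Hopf factorization, \cite[Ch.~VI]{Be}, $\E e^{sM}=-\Upsilon(s)/\psi(s)$ for
$0<{\rm Re}\,s<\gamma_0$, where $\Upsilon$ is the Laplace exponent of a subordinator (the ascending
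ladder height process). Thus $\Upsilon$ is analytic and $O(1+|s|)$ in the right half-plane.

In the strip $0<{\rm Re}\,s<s_*$ we have $\psi(s)=\sigma_P^2s^2/2-cs+O(1)$ and
${\rm Re}\,\psi(s)\le\psi({\rm Re}\,s)$. If ${\rm Re}\,\psi(\gamma_0+it)=0$ with $t\ne0$, then
$\sigma_P=0$ and $e^{itx}=1$ for almost all jumps, so $\psi(\gamma_0+it)=-ict\ne0$. Hence there is
$s'\in]\gamma_0,s_*[$ such that, in the strip $\gamma_0/2\le{\rm Re}\,s\le s'$, the ratio $\Upsilon/\psi$
is bounded at infinity and has only a simple pole at $\gamma_0$. Now
$$
\int_\bbr e^{su}\Psi_\pm(u)du=s^{-1}\E e^{sM}\,\E e^{\pm sb\xi},\qquad
|\E e^{\pm sb\xi}|\le C/(b|s|).
$$
Inverting the transform and moving the contour to ${\rm Re}\,s=s'$ we get
$|r_\pm(u)|\le Cb^{-1}e^{-s'u}$. Since $\Psi_-\le\Psi_0\le\Psi_+$, it follows that
$|r(u)|\le C(be^{-\gamma_0u}+b^{-1}e^{-s'u})$. For $u\ge0$ choose $b=e^{-(s'-\gamma_0)u/2}$. Then
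$|r(u)|\le Ce^{-s_1u}$ with $s_1:=(\gamma_0+s')/2$. For $u<0$ this bound is trivial.

The jump intensity is finite, so (\ref{L0}) shows that $r_-$ and $\frac12\sigma_P^2r_-''+cr_-'$ are both
$O(e^{-s_1u})$ for $u>0$, uniformly in $b$. Then so is $r_-'$. This is immediate if $\sigma_P=0$.
Otherwise the mean value theorem gives the bound at some point of $[u,u+1]$, and we integrate from that
point. It remains to let $b\to0$. \fdem

Let $\zeta$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $]-\infty,0]$ and to $0$
on $[1,\infty[$. For $4\le N\le\e^{-1/3}$ put
$$
f_\pm(u):=\zeta(u-N)r_\pm(u),\qquad\chi:=b^{-2}\eta(N/2-1)+N^{-3}.
$$
In case $(i)$ of the theorem $b$ and $N$ stay fixed as $\e\to0$. In case $(ii)$ we take $b=\e$ and
$N=\e^{-1/3}$, so that $\chi=O(\e)$ by Lemma \ref{expo}.

\begin{prop}\label{layer}
For $u>0$ we have $\pm\cL f_\pm(u)\le Cg(z)\delta(z)$, where
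\begin{equation}\label{delta}
\delta(z):=\delta_0(z)+\frac{A\e}{(1+|z|)^2}+\frac{\chi}{(1+|z-N|)^2}.
\end{equation}
Here $A=A(b,N)$ in case $(i)$ and $A=1$ in case $(ii)$.
\end{prop}
\pf Write $f=f_\pm$. For $u\le\e^{-1/2}$ we have $|z-u|\le1/2$. Since
$|\theta(z)-\gamma_0|\le C\e(1+z)$ for $z\ge0$, we also have $g(z)\asymp e^{-\gamma_0u}$ in this range.

{\sl Step 1.} We claim that for $u>0$
\begin{equation}\label{st1}
|\cL_0f(u)-\cL_0r_\pm(u)|\le C\chi e^{-\gamma_0u}(1+|u-N|)^{-2}.
\end{equation}
The function $r_\pm-f$ vanishes on $]-\infty,N]$. Together with its first two derivatives it is bounded
at $v$ by $Cb^{-2}\eta(N-1)e^{-\gamma_0v}$. For $|u-N|\le2$ the claim follows by Taylor's formula. For
$u<N-2$ only the jumps $x>N-u$ contribute, and their intensity is at most $B(N-u)^{-2}$. For $u>N+2$ we
have $\cL_0r_\pm(u)=0$ and $\cL_0f(u)=\int f(u+x)d\Pi$. Separating the jumps which land below $N/2$ and
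using (A2), we bound this integral by
$$
Ce^{-\gamma_0u}\big(\eta(N/2-1)(u-N-1)^{-5}+(u-N/2)^{-5}\big).
$$
This proves (\ref{st1}).

{\sl Step 2.} Let $0<u\le\e^{-1/2}$. Fix $s_2\in]\gamma_0,s_*[$, with $s_2<s_1$ in case $(ii)$. We claim that
\begin{equation}\label{st2}
|\cL f(u)-\cL_0f(u)|\le CA\e e^{-s_2u}.
\end{equation}
The difference equals
\begin{align*}
&\big(\e\lambda+\tfrac12\e^2\Sigma_{22}\big)uf'(u)
+\big(\e u\Sigma_{12}+\tfrac12\e^2u^2\Sigma_{22}\big)f''(u)\\
&\quad+\e u\int y\big(f'(u+x)-f'(u)\big)d\Pi\\
&\quad+\int\big[f(ue^{\e y}+x)-f(u+x)-\e uyf'(u+x)\big]d\Pi .
\end{align*}
By Taylor's formula in $y$ the last integrand is bounded by $\e^2y^2|vf'(v+x)+v^2f''(v+x)|$ for some $v$
between $u$ and $ue^{\e y}$. Since $v\ge u-\sqrt\e\,y^-$, we have $e^{-s_2v}\le e^{-s_2u}e^{p_*y^-}$.

In case $(i)$, $|f'(v)|+|f''(v)|\le Ae^{-s_*v}$ on $\bbr$ for a suitable $A(b,N)$. As
$\omega=e^{s_*x^-+p_*y^-}$, (\ref{st2}) follows from (A2).

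In case $(ii)$, $\Sigma_{12}=0$ and $\Pi$ is carried by the axes. So the first integral vanishes, and in
the second only $x=0$ matters. It suffices to check that $|vf'(v)|+\e|v^2f''(v)|\le Ce^{-s_2v}$ for $v>0$.
For $v\le2\e$ this follows from $|r_\pm^{(i)}|\le C\e^{-i}$. For $v>2\e$ Lemma \ref{expo} gives
$|r_\pm|+|r_\pm'|+\e|r_\pm''|\le Ce^{-s_1v}$, which is enough.

Together, (\ref{L0}), (\ref{st1}) and (\ref{st2}) prove the proposition for $u\le\e^{-1/2}$.

{\sl Step 3.} Let $u>\e^{-1/2}$. Then $\cL f(u)=\int f(ue^{\e y}+x)d\Pi$, and $|f|\le Cg\circ T$ on $\bbr$.
By Lemma \ref{jump} the integrand is at most $C\omega g(z)$ in absolute value, and it vanishes unless
$\ell\ge z-N-1\ge z/2$. Hence $|\cL f(u)|\le Cg(z)z^{-5}\le Cg(z)\delta_0(z)$. \fdem

\section{Positive safety loading: the uniform formula}

We prove statements $(i)$ and $(ii)$ of Theorem \ref{main}. In case $(i)$ we choose $b$ small, then $N$
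large, then $\e$ small. In both cases $\|\delta\|=4\e+2A\e+2\chi$ is small, and Lemma \ref{barrier} applies
to the function (\ref{delta}). Put
$$
Y_\pm(u):=C_\pm\gamma_0h(z)+f_\pm(u)\pm C_1U(z),\qquad Z_\pm:=1-C_\pm+C_\pm\gamma_0h(0).
$$
By Propositions \ref{resid} and \ref{layer}, $\pm\cL Y_\pm\le0$ on $]0,\infty[$ for a large constant $C_1$,
independent of $b$ and $N$. For $u\le0$
$$
C_\pm\gamma_0h(u)+f_\pm(u)=Z_\pm-1+\Psi_\pm(u),
$$
so $Y_+\ge Z_+$ and $Y_-\le Z_-$ there. Since $h(0)\ge1/C$, we have $Z_\pm\asymp h(0)$ for small $b$.
By Lemma \ref{comp}
\begin{equation}\label{sand}
Y_-/Z_-\le\Psi\le Y_+/Z_+ .
\end{equation}

Let $Y(u):=\E\rho(M)I_{\{M\ge u\}}$, so that $\widehat\Psi=Y/Y(0)$. We have
\begin{equation}\label{rho}
|\rho'(u)/\rho(u)|=|\gamma_0-w(\theta(z)+\e)|\le C\min\{1,\e(1+u)\}.
\end{equation}
Integration by parts gives, for $u\ge0$,
\begin{equation}\label{Y}
Y(u)=C_0\gamma_0h(z)+\rho(u)r(u)+\int_u^\infty\rho'(v)r(v)dv .
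\end{equation}
Since $|\rho r|\le\varphi\eta$ and $\varphi(u)\le Ch(z)$, both last terms are $O(\eta(u)h(z))$. Hence
$Y(u)\asymp h(z)$ for $u$ above a constant. This extends to all $u\ge0$, because $Y$ decreases and
$|h'|\le Ch$. The integral in (\ref{Y}) is also $O(\vartheta h(z))$, where
$$
\vartheta:=\sup_{v\ge0}\eta(v)\min\{1,\e(1+v)\}.
$$
Note that $\vartheta\to0$ as $\e\to0$, and $\vartheta=O(\e)$ in case $(ii)$. As $r(0)=1-C_0$, we get
\begin{equation}\label{err}
\frac{Z_\pm}{Y(0)}=1+O(b+\vartheta),\qquad
\frac{Y_\pm(u)}{Y(u)}=1+O\Big(b+\vartheta+\|\delta\|+\frac{|f_\pm-\rho r|(u)}{h(z)}\Big).
\end{equation}
For $u>N+1$ the last fraction is $O(\eta(N))$. For $u\le N+1$ we have $e^{-\gamma_0u}\le Ch(z)$ and, by
(\ref{rho}), $\rho(u)=1+O(\e(1+u)^2)$. So the fraction is then at most
\begin{equation}\label{err2}
C\big(\eta(N-1)+\e(1+u)^2\eta(u)+e^{\gamma_0u}|r_\pm(u)-r(u)|\big).
\end{equation}

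{\sl Case $(i)$.} By (\ref{sand}) and (\ref{err}), uniformly in $V$,
$$
\limsup_{\e\to0}\sup_{u>N+1}|\Psi(u)/\widehat\Psi(u)-1|\le C(b+\chi),
$$
and the right-hand side can be made arbitrarily small. If $M$ has no positive atoms, then
$e^{\gamma_0u}r(u)$ is uniformly continuous on $[u_0/2,\infty[$. So the last term of (\ref{err2}) tends to
zero with $b$, uniformly in $u\ge u_0$. This gives the second claim.

{\sl Case $(ii)$.} By Lemma \ref{expo} all error terms are $O(\e)$, except possibly $|r_+(u)-r(u)|$ for
$u\le\e$. If $\sigma_P\ne0$ or $c<0$, then $\Psi_0(0+)=1$, so $r$ is Lipschitz across zero and there is no
exception.

It remains to bound $\Psi(u)$ from above when $\sigma_P=0$, $c>0$ and $u\le\e$. Let $\tau$ be the first time
when $P$ jumps or $X\ge2\e$. Before $\tau$ there is no ruin, and $X_t\ge c\int_{t'}^tS_tS_s^{-1}ds$ for
$t'<t$. Cut the time axis into intervals of length $t_\e:=2e^2\e/c$. By Doob's inequality, with probability
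at least $1/2$ the process $\e V$ stays within $1$ of its initial value on a given interval. In that event
$\tau$ occurs by the end of the interval. Hence $\E\tau\le2t_\e$, and the probability that $P$ jumps on
$[0,\tau]$ is $O(\e)$. Since $\Psi$ and $\widehat\Psi$ decrease,
$$
\Psi(u)\le\Psi(2\e)+C\e\le(1+C\e)\widehat\Psi(u)+C\e .
$$
As $\widehat\Psi(u)\asymp1$ for $u\le\e$, the proof of Theorem \ref{main} is complete. \fdem

\section{Asymptotic analysis: the constant, the threshold, the invested fraction}

In this section $m>0$, $P$ is non-lattice, $V$ is independent of $P$, and $\beta\ge\e$. The last condition
only serves to make $\E\rho(M)$ close to $1$. We denote by $K$ any limit point of $u^\beta\Psi(u)$ as
$u\to\infty$. In the standard models the limit is known to exist, \cite{Pa,BKM,KPu}.

\begin{coro}\label{const}
As $\e\to0$ we have $K/\widehat K\to1$, where
$$
\widehat K:=C_0\sqrt{\frac{\gamma_0\psi'(\gamma_0)}{\beta H'(\beta)}}\,
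\Big(\frac{\beta}{e\gamma_0}\Big)^{\beta}e^{-\cal A},\qquad
{\cal A}:=\iint_{\cal D}\frac{ds\,dq}{s},
$$
and ${\cal D}$ is the set $\{s,q>0:\ \psi(s)+H(q)<0\}$ with the rectangle $[0,\gamma_0]\times[0,\beta]$
removed. In case $(ii)$ of Theorem \ref{main}, $K/\widehat K=1+O(\e)$.
\end{coro}
\pf Fix $c_2>0$ such that $\theta\ge\gamma_0/2$ for $z\le c_2/\e$. For $0\le z\le c_2/\e$ we have
$|g(z)-e^{-\gamma_0z}|\le C\e(1+z)^2e^{-\gamma_0z/2}$. By Lemma \ref{reg}, $k(w)\ge k(0)/C=\e\beta/C$ for
all $w$. Hence $h(c_2/\e)\le C\e^{-2}e^{-c_2\gamma_0/(2\e)}$. So $\gamma_0h(0)=1+O(\e)$ and, by (\ref{Y}),
$Y(0)=1+O(\e+\vartheta)$.

The rectangle lies in the set $\{\psi+H\le0\}$, so $\gamma(v)\ge\min\{\gamma_0,\beta/v\}$. The substitution
$q=vs$ gives
$$
{\cal A}=\int_0^\infty\big(\gamma(v)-\min\{\gamma_0,\beta/v\}\big)dv<\infty .
$$
Therefore $\int_0^u\gamma(v)dv={\cal A}+\beta\ln(e\gamma_0u/\beta)+o(1)$ as $u\to\infty$. Also
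$d(0)=\psi'(\gamma_0)/\gamma_0$ and $d(u)\sim\e^2u^2D(0)=u^2H'(\beta)/\beta$. By (\ref{phi})
\begin{equation}\label{tail}
C_0\gamma_0\varphi(u)\sim\beta\widehat Ku^{-\beta-1},\qquad u\to\infty,
\end{equation}
and by (\ref{Y}) $Y(u)\sim\widehat Ku^{-\beta}$. It remains to apply Theorem \ref{main}. \fdem

\begin{coro}\label{large}
In Example 1 fix any $a$ and $\sigma>0$ with $\beta=2a/\sigma^2-1>0$. Then, as $n\to\infty$,
$$
K\sim C_0\frac{\sqrt{2n\gamma_0\psi'(\gamma_0)}}{\beta\sigma}
\Big(\frac{2nm}{\sigma^2\gamma_0}\Big)^{\beta/2}
\exp\Big\{-\frac{\sqrt{2n}}{\sigma}\int_0^{\gamma_0}\sqrt{-\psi(s)}\,\frac{ds}s\Big\}.
$$
\end{coro}
\pf Here $\e=\sigma/\sqrt n$ and $H(q)=\e^2q(q-\beta)/2$. The part of $\cal D$ with $s>\gamma_0$ contributes
$O(\e^2)$ to $\cal A$. For $s<\gamma_0$ the section of $\cal D$ has length $\sqrt x+\Theta(x)$, where
$x=-2\psi(s)/\e^2$ and
$$
\Theta(x):=\sqrt{x+\beta^2/4}-\sqrt x-\beta/2 .
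$$
The function $x\Theta'(x)$ is bounded, $\Theta(\infty)=-\beta/2$, and $s^{-1}\ln(-\psi(s)/(ms))$ is integrable
on $]0,\gamma_0[$. By dominated convergence we may replace $-\psi(s)$ by $ms$ inside $\Theta$, with an error
$o(1)$ in $\cal A$. The substitution $x=q(q-\beta)$ gives
$$
\int_0^{x_0}\Theta(x)\frac{dx}x=\beta\ln(\beta/e)-\frac\beta2\ln x_0+o(1),\qquad x_0\to\infty .
$$
Taking $x_0=2m\gamma_0/\e^2$ we obtain
$$
{\cal A}=\frac1\e\int_0^{\gamma_0}\sqrt{-2\psi(s)}\,\frac{ds}s+\beta\ln\frac\beta e
-\frac\beta2\ln\frac{2m\gamma_0}{\e^2}+o(1).
$$
Since $\beta H'(\beta)=\e^2\beta^2/2$, the claim follows from Corollary \ref{const}. \fdem

\begin{coro}\label{thresh}
In case $(ii)$ of Theorem \ref{main} put $u_*:=m\beta/H'(\beta)\asymp\e^{-2}$. For each fixed $\varrho>0$,
uniformly in $u\ge\varrho u_*$,
$$
\Psi(u)=(1+O_\varrho(\e))\,\widehat K\int_u^\infty\beta v^{-\beta-1}e^{u_*/v}dv .
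$$
\end{coro}
\pf Note that $u_*=m/(\e^2D(0))$. Let $p(w):=(1-w)k(w)=\e u\gamma(u)$. Differentiating the identity
$\psi(wk(w))+\Lambda(0,p(w))=0$ at $w=0$ we find $p'(0)=m/D(0)$. By Lemma \ref{reg}, for $\e u\ge1$
$$
\gamma(u)=\frac\beta u+\frac{u_*}{u^2}+O\big((\e u)^{-3}\big),\qquad
d(u)=\e^2u^2D(0)\big(1+O((\e u)^{-1})\big).
$$
With (\ref{tail}) this gives
$C_0\gamma_0\varphi(u)=(1+O_\varrho(\e))\beta\widehat Ku^{-\beta-1}e^{u_*/u}$ for $u\ge\varrho u_*$. Since
$\eta(u)=O_\varrho(\e)$ in this range, the claim follows from (\ref{Y}) and (\ref{rate}). \fdem

The integral lies between $u^{-\beta}\big(1+\frac{\beta u_*}{(\beta+1)u}\big)$ and $u^{-\beta}e^{u_*/u}$. So, in
this range and for $\beta$ bounded away from zero, the power law is asymptotically correct if and only if
$u/u_*\to\infty$. In Example 1, $u_*=2nm/\sigma^2$. For exponential claims this is the threshold found in
\cite{PRY}.

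\begin{coro}\label{frac}
In Example 2 let $P$ be as in Theorem \ref{main}$(ii)$. Let $\gamma_R(x)$ be the Lundberg coefficient of $P+xR$
and $\bar\gamma(x):=x^{-1}\int_0^x\gamma_R(v)dv$. There is $\pi_0>0$ such that, uniformly in
$\pi\in]0,\pi_0]$ and $u>0$,
$$
\ln\Psi(u)=-u\,\bar\gamma(\pi u)+O(\ln(2+\pi u)).
$$
As $u\to\infty$, the infimum of $\Psi(u)$ over these fractions is of exact order $e^{-u\max\bar\gamma}$, and
this order is attained only for $\pi\asymp1/u$. The constants may depend also on the law of $R$.
\end{coro}
\pf The functions $F$ for $V$ and for $R$ differ by $O(\pi)$ and $F_k\asymp1$, so their zeros differ by
$O(\pi)$. Hence $\gamma(v)=\gamma_R(\pi v)+O(\pi/(1+\pi v))$. Since $\lambda$ is bounded away from zero, so is
$k$. Therefore $h\asymp g$ and $\Psi(u)\asymp h(z)/h(0)\asymp\exp\{-\int_0^u\gamma(v)dv\}$, which is the first
claim. Finally, $\gamma_R'(0)=\gamma_0\E R_1/\psi'(\gamma_0)>0$ and $\gamma_R(\infty)=0$. So the supremum of
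$\bar\gamma$ exceeds its limits at $0$ and $\infty$, and the second claim follows. \fdem

\end{document}
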